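\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}_a}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A direct construction of fronts, spots and gaps in a reduced model for dryland vegetation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ja\"ibi, Doelman, Chirilus-Bruckner and Meron used geometric singular perturbation theory to construct invasion fronts in a 2-component model for dryland vegetation. We give a short proof of their theorem that needs no invariant manifold theory for the 4-dimensional traveling wave system. The leading order profile is corrected by a contraction, and the one estimate that this requires follows from the Arzel\`a--Ascoli theorem. The same estimate yields the stationary spots, gaps and periodic patterns. We also count the primary fronts, and find that two of them can coexist only if one coefficient of the model has a non-ecological sign.
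\end{abstract}

\section{Introduction}

In a dry landscape, a plant helps its nearest neighbors and competes for water with plants much farther away. Models that contain both ranges of interaction produce vegetated and bare regions, separated by narrow interfaces that stand still or move as invasion fronts. For sandy soil and confined roots, the model of Gilad et al.\ \cite{G} reduces to two equations for biomass $B$ and soil water $W$ \cite{ZMB}. In one space dimension, and in the scaling of Ja\"ibi, Doelman, Chirilus-Bruckner and Meron \cite{J}, these are
\begin{equation}\label{pde}
B_t=B_{xx}+f(B,W),\qquad W_t=\eps^{-2}W_{xx}+g(B,W),
\end{equation}
with $0<\eps\ll1$ and
\[
f(b,w)=b\,[\,w(a+b-b^2)-1\,],\qquad g(b,w)=\Psi-(\Phi+\Omega b+\Theta b^2)\,w .
\]
Let $\xi=x-ct$ and $X=\eps\xi$. Throughout, a prime on a profile means $d/d\xi$ and a dot means $d/dX$. Traveling waves are solutions $y=(b,p,w,q)$ of
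\begin{equation}\label{ode}
b'-p=0,\quad p'+cp+f(b,w)=0,\quad \dot w-q=0,\quad \dot q+\eps cq+g(b,w)=0 .
\end{equation}

The basic existence result of \cite{J}, Theorem 3.4 there, states that every non-degenerate slow-fast-slow connection between bare soil and uniform vegetation persists as a front of (\ref{pde}), and it counts these fronts. Its proof uses all three theorems of Fenichel \cite{Fen,Jon}: the persistence of slow manifolds, of their stable and unstable manifolds, and of the fibers in these. A curve of touch down points is then intersected with a perturbed slow flow, and a further argument selects the speed. Spots, gaps and periodic patterns require in addition that orbits be tracked at exponentially small distances from the slow manifolds. Later work on related models also takes the geometric route \cite{CDLOR,BCDL,ISV}. An older, analytic route to transition layers solves boundary value problems on either side of the layer and matches them \cite{Fife,IMN}, or combines asymptotic expansions with a Lyapunov--Schmidt reduction \cite{HS}.

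Here we use none of these constructions. We write down the leading order profile, which solves (\ref{ode}) up to $\OO(\eps)$, and show that the linearization about it has a uniformly bounded inverse in the supremum norm. A single contraction then gives the orbit, its speed, the error bound and local uniqueness. The bound on the inverse is proved by contradiction: a sequence of counterexamples would converge to a bounded solution of a scalar second order equation that has none.

This way of using an approximate solution is not new. It is the scheme of Magnus \cite{M} and of Recke and Omel'chenko \cite{RO}; see also \cite{NR}. The elimination of the fast unknown away from the layer is familiar from the stability analysis of Nishiura and Fujii \cite{NF}. The reduced problems and the singular skeletons are those of \cite{J}. Our contribution is to carry the scheme out for (\ref{ode}), where it proves to be very short, and to count the fronts by means of the identity (\ref{Z}).

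Section \ref{s:setup} treats the reduced problems. Section \ref{s:lin} contains the linear estimate, and section \ref{s:front} the proof of \cite[Theorem 3.4]{J}. Section \ref{s:stat}, which is not needed for the fronts, obtains the other three basic patterns of \cite{J} from the same estimate. The limits of the method are described in section \ref{s:disc}.

\begin{remark}\label{r:par}\rm
We assume that $a,\Psi,\Phi>0$, $\Psi+\Theta>0$ and $\Psi/\Phi<1/a$. The last condition puts the bare soil state in the normally hyperbolic range, to which the analysis of \cite{J} is restricted. The derivation of the model gives $\Theta\ge0$, but we allow both signs. This is necessary: the region with two primary fronts asserted in \cite[Theorem 3.4]{J} lies entirely in $\{\Theta<0\}$, as we show in Theorem \ref{t:front}.
\end{remark}

\section{Set-up of the existence problem}\label{s:setup}

For $w>w_{\min}=4/(1+4a)$ we have
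\[
f=-wb(b-b_-)(b-b_+),\qquad b_\pm(w)=\tfrac12\pm\W,\qquad \W=\sqrt{a+\tfrac14-\tfrac1w}.
\]
The derivative $f_b$ is negative on both of the branches
\[
\M^0=\{b=p=0,\ w<1/a\},\qquad \M^+=\{b=b_+(w),\ p=0,\ w>w_{\min}\}.
\]
The function $b_+$ is strictly increasing, and $0<b_-<b_+<1$ on $\U=(w_{\min},1/a)$.

\subsection{The fast reduced problem}

Fix $w_*\in\U$ and consider $b''+cb'+f(b,w_*)=0$. Put $n=\sqrt{w_*/2}$ and $k=nb_+$. The function
\[
\phi(\xi)=\frac{b_+(w_*)}{1+e^{-k\xi}}
\]
satisfies $\phi'=n\phi(b_+-\phi)$. Hence $\phi''=n(b_+-2\phi)\phi'$ and $f(\phi,w_*)=2n(\phi-b_-)\phi'$, so that $\phi$ is a solution for $c=c_*=c_h(w_*)$, where
\begin{equation}\label{speed}
c_h(w)=\sqrt{w/2}\,(2b_--b_+)=\sqrt{w/2}\,\left(\tfrac12-3\W\right).
\end{equation}
(The speed of this front is printed with the opposite sign in \cite[(2.8)]{J}.) Note that $|c_*|<k$. The function $c_h$ vanishes at $9/(2+9a)$. It is strictly decreasing on $\U$, because $4\sqrt{2w}\,dc_h/dw=1-6(a+\frac14)/\W<0$.

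It is classical that a bistable scalar equation has only one connection from $0$ to $b_+$ up to translation, and only for one speed \cite{FM}. We use this only for the single-jump statement of Theorem \ref{t:front}.

\begin{lemma}\label{l:fast}
Let $\alpha,\gamma$ be constants, at least one of which is zero. If $u$ and $u'$ are bounded and
\[
u''+c_*u'+f_b(\phi,w_*)u+\alpha f_w(\phi,w_*)+\gamma\phi'=0,\qquad u(0)=0,
\]
then $\alpha=\gamma=0$ and $u\equiv0$.
\end{lemma}

\begin{proof}
Since $\phi'$ solves the homogeneous equation,
\[
\big(e^{c_*\xi}(u'\phi'-u\phi'')\big)'=-e^{c_*\xi}\phi'\,(\alpha f_w+\gamma\phi').
\]
The function differentiated on the left vanishes at $\pm\infty$, because $|c_*|<k$. So the right side has integral zero. As $\phi'>0$ and $f_w=\phi(a+\phi-\phi^2)>0$, we get $\alpha=\gamma=0$. Then $u'\phi'-u\phi''\equiv0$, so $u$ is a multiple of $\phi'$, and $u(0)=0$ gives $u\equiv0$.
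\end{proof}

\subsection{The slow reduced problems}

On $\M^0$ and $\M^+$ the reduced flows are $\ddot w=N_0(w)$ and $\ddot w=N_+(w)$, where
\[
N_0(w)=-g(0,w)=\Phi(w-w^0),\qquad N_+(w)=-g(b_+(w),w)=w\,Q(b_+(w)).
\]
Here $w^0=\Psi/\Phi$ and, since $1/w=a+b_+-b_+^2$,
\[
Q(b)=(\Psi+\Theta)b^2+(\Omega-\Psi)b+\Phi-a\Psi .
\]
As in \cite{J} we write $Q(\frac12+\W)=\A\W^2+\C\W+\D$, so that $\A=\Psi+\Theta$, $\C=\Omega+\Theta$ and $\D=Q(\frac12)$.

The bare soil state is $P^0=(0,0,w^0,0)$. The part of its unstable line from which a jump is possible is
\[
\I=\{(w,q):\ q=\sqrt\Phi\,(w-w^0),\ w\in\U\}.
\]
Let $P^{+,s}=(b_+(w^s),0,w^s,0)$ be a saddle of the reduced flow on $\M^+$, that is, $N_+(w^s)=0<\frac{dN_+}{dw}(w^s)$. Let $W^s$ be its stable curve in the half-plane $w>w_{\min}$.

A point $(w_*,q_*)\in\I\cap W^s$ determines a \emph{skeleton}. This is the $C^1$ function $w_r(X)$, with $q_r=\dot w_r$, that passes through $(w_*,q_*)$ at $X=0$ and solves $\ddot w=N_0(w)$ for $X<0$ and $\ddot w=N_+(w)$ for $X>0$. Put $b_r=0$ for $X<0$ and $b_r=b_+(w_r)$ for $X>0$. Then $f_b(b_r,w_r)$ is negative and bounded away from zero. The linearized slow equation is
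\begin{equation}\label{V}
\ddot v=V(X)v,\qquad V=\Big(\frac{g_bf_w}{f_b}-g_w\Big)(b_r,w_r).
\end{equation}
Indeed, $V$ equals $dN_0/dw$ for $X<0$ and $dN_+/dw$ for $X>0$. In particular $V(\pm\infty)>0$.

\begin{lemma}\label{l:slow}
If $\I$ and $W^s$ are transversal at $(w_*,q_*)$, then (\ref{V}) has no bounded $C^1$ solution on $\R$ other than zero.
\end{lemma}

\begin{proof}
Let $v$ be a bounded solution; then $\dot v$ is bounded too. On $X\le0$, $v$ is a multiple of $e^{\sqrt\Phi X}$, so $(v,\dot v)(0)$ is tangent to $\I$. On $X\ge0$ there is a nonzero solution $v_+$ with $(v_+,\dot v_+)\to0$ and with $(v_+,\dot v_+)(0)$ tangent to $W^s$. It is $q_r$, or the decaying exponential if $w_r\equiv w^s$. The Wronskian of $v$ and $v_+$ is constant and tends to zero, so $v$ is a multiple of $v_+$. Thus $(v,\dot v)(0)$ is tangent to both curves, and vanishes.
\end{proof}

\section{Localized front patterns}

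We write $\|\cdot\|$ for the supremum norm, and $\Y$ for the space of bounded measurable functions with values in $\R^4$ that tend to zero at infinity. Equations with right side in $\Y$ are understood almost everywhere, for Lipschitz unknowns. Constants do not depend on $\eps$.

\subsection{The approximate front and its linearization}\label{s:lin}

Fix a transversal intersection $(w_*,q_*)$ and its skeleton. Let $\theta(\xi)=\phi(\xi)-\phi(\pm\infty)$ for $\pm\xi>0$, so that $\theta=\OO(e^{-k|\xi|})$. Define $\bar y=(\bar b,\bar p,\bar w,\bar q)$ by
\begin{equation}\label{app}
\bar b=b_r(X)+\theta(\xi),\quad \bar p=\phi'(\xi),\quad \bar w=w_r(X),\quad \bar q=q_r(X)-\rho(X),
\end{equation}
where
\[
\rho(X)=\int_{-\infty}^Xe^{Y-X}d(Y)\,dY,\qquad d=g(\bar b,w_r)-g(b_r,w_r).
\]
Since $d=\OO(e^{-k|X|/\eps})$, we have $\rho=\OO(\eps)$ and $\rho(\pm\infty)=0$. The jumps of $b_r$ and $\theta$ cancel, so $\bar y$ is Lipschitz. It tends to $P^0$ at $-\infty$ and to $P^{+,s}$ at $+\infty$.

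Inserting $\bar y$ and $c_*$ in (\ref{ode}), and using $\dot\rho=d-\rho$, leaves the residual
\[
R=(\eps\dot b_r,\ R_2,\ \rho,\ \rho+\eps c_*\bar q),\qquad
R_2=f(b_r(X)+\theta,w_r(X))-f(b_r(0\pm)+\theta,w_*).
\]
On either side of the jump, $R_2$ is a smooth function of $(X,\theta)$ that vanishes for $X=0$ and for $\theta=0$, and its mixed derivative is bounded. Hence $R_2=\OO(|X\theta|)=\OO(\eps|\xi|e^{-k|\xi|})$. We conclude that
\begin{equation}\label{res}
R\in\Y,\qquad \|R\|\le C\eps .
\end{equation}

With the derivatives of $f$ and $g$ evaluated at $(\bar b,\bar w)$, consider the linear problem for $\hat y=(\hat b,\hat p,\hat w,\hat q)$ and $\hat c\in\R$:
\begin{equation}\label{lin}
\begin{aligned}
\hat b'-\hat p&=h_1, &\qquad \hat p'+c_*\hat p+f_b\hat b+f_w\hat w+\hat c\,\phi'&=h_2,\\
\dot{\hat w}-\hat q&=h_3, & \dot{\hat q}+g_b\hat b+g_w\hat w&=h_4,
\end{aligned}
\qquad \hat b(0)=0 .
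\end{equation}

\begin{lemma}\label{l:lin}
There is a $K$ such that, for all small $\eps$ and all $h\in\Y$, problem (\ref{lin}) has exactly one solution $(\hat y,\hat c)\in\Y\times\R$, and $\|\hat y\|+|\hat c|\le K\|h\|$.
\end{lemma}

\begin{proof}
Suppose that the estimate fails. Then there are $\eps_j\to0$ and solutions with $\|\hat y\|+|\hat c|=1$ and $\|h\|\to0$; we omit the index $j$ on these. By (\ref{lin}), $(\hat b,\hat p)$ is uniformly Lipschitz in $\xi$ and $(\hat w,\hat q)$ is uniformly Lipschitz in $X$. So any sequence of translates has a subsequence that converges locally uniformly on its own scale. On the $\xi$-scale, the slow quantities converge to constants. We pass to subsequences without mention.

\emph{(i) Away from the jump.} Let $|\xi_j|\to\infty$. The translates $\hat b(\xi_j+\cdot)$ converge to a bounded solution of $u''+c_*u'+\alpha_1u+\alpha_2=0$ with constants $\alpha_1=\lim f_b(\xi_j)<0$ and $\alpha_2=\lim (f_w\hat w)(\xi_j)$. The only such solution is $u\equiv-\alpha_2/\alpha_1$. Therefore
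\[
\hat p(\xi_j)\to0,\qquad \Big(\hat b+\frac{f_w}{f_b}\hat w\Big)(\xi_j)\to0 .
\]

\emph{(ii) The slow scale.} Let $X_j\to X_\infty\in[-\infty,\infty]$. The translates of $(\hat w,\hat q)$ by $X_j$ converge to a bounded pair $(v,\dot v)$. By (i), the translates of $g_b\hat b+g_w\hat w$ converge boundedly to $-V(X_\infty+X)v(X)$ at every $X\ne-X_\infty$. Dominated convergence gives $\ddot v=V(X_\infty+\cdot)\,v$. So $v\equiv0$, by Lemma \ref{l:slow} if $X_\infty$ is finite and by $V(\pm\infty)>0$ otherwise. As the $X_j$ were arbitrary, $\|(\hat w,\hat q)\|\to0$.

\emph{(iii) The jump.} Without translation, $\hat b$ converges on the $\xi$-scale to a function $u$ as in Lemma \ref{l:fast}, with $\alpha=\lim\hat w(0)$ and $\gamma=\lim\hat c$. By (ii), $\alpha=0$. Hence $\hat c\to0$, and $(\hat b,\hat p)\to0$ on bounded $\xi$-intervals. By (i) and (ii), also $(\hat b,\hat p)(\xi_j)\to0$ whenever $|\xi_j|\to\infty$. Thus $\|\hat y\|+|\hat c|\to0$, a contradiction.

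Existence follows from a count at fixed $\eps$. We use the following textbook fact \cite{Cop}. Let $A(\xi)\to A_\infty$ as $\xi\to\infty$, where $A_\infty$ has no eigenvalue on the imaginary axis and $\nu$ to the left of it, and let $h$ be bounded and tend to zero. Then the solutions of $z'=Az+h$ on $[0,\infty)$ that tend to zero form an affine space of dimension $\nu$.

In the variable $\xi$, the limit matrices of (\ref{lin}) at $\pm\infty$ have characteristic polynomial
\[
(\mu^2+c_*\mu+f_b)(\mu^2+\eps^2g_w)-\eps^2f_wg_b .
\]
Two roots are close to those of $\mu^2+c_*\mu+f_b$, which have opposite signs. The other two are $\pm\eps\sqrt{V}+o(\eps)$, with $V$ evaluated at the end in question. So, for given $\hat c$, the decaying solutions on each half-line have two free constants. Continuity at $0$ and $\hat b(0)=0$ are five linear equations for these four constants and $\hat c$. By the estimate, the homogeneous equations have only the zero solution. Hence the system is uniquely solvable.
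\end{proof}

\subsection{Traveling 1-front patterns}\label{s:front}

The uniqueness argument of \cite{J} concerns orbits that follow $\M^0$, jump once, and then follow $\M^+$. We state uniqueness for the same class, which we make precise as follows. Solutions $(y_j,c_j)$ of (\ref{ode}) with $\eps_j\to0$ \emph{jump once} if they are uniformly bounded and, after suitable translations, have two properties. First, $w_j(0)$ stays in a compact subset of $\U$, and $w_j$ stays away from $w_{\min}$ on $\xi\ge0$. Second,
\[
(b_j,p_j)(\xi_j)\to0\ \text{ whenever }\xi_j\to-\infty,\qquad
(b_j-b_+(w_j),p_j)(\xi_j)\to0\ \text{ whenever }\xi_j\to+\infty .
\]

\begin{theorem}\label{t:front}
Let $P^{+,s}$ be a saddle of the reduced flow on $\M^+$, and let $(w_*,q_*)$ be a transversal intersection of $\I$ and $W^s$. For all small $\eps$ there is a speed $c_{\rm prim}$ for which (\ref{ode}) has a heteroclinic orbit $y_{\rm prim}$ from $P^0$ to $P^{+,s}$, with
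\[
\|y_{\rm prim}-\bar y\|+|c_{\rm prim}-c_h(w_*)|=\OO(\eps).
\]
Thus this primary orbit follows the unstable line of $P^0$, jumps along $\phi$ at $(w_*,q_*)$, and then follows $W^s$. It is an invasion front of (\ref{pde}) between bare soil and uniform vegetation. For some $\delta>0$ independent of $\eps$, it is the only such heteroclinic orbit with $b(0)=\phi(0)$ and $\|y-\bar y\|+|c-c_h(w_*)|\le\delta$. Moreover:
\begin{itemize}
\item If $\D<0$, so that $P^{+,s}$ is the only critical point on $\M^+$, then $\I$ and $W^s$ meet at most once, and transversally. They do meet for a nonempty open set of parameters with $\Theta>0$. If heteroclinic orbits $y_j$ from $P^0$ to $P^{+,s}$ jump once, then $\I$ and $W^s$ meet, and $y_j$ is a translate of the primary orbit for all large $j$.
\item If $\C^2>4\A\D$ and $\C<0<\D$, so that $\M^+$ carries a center and a saddle, then $\I$ and $W^s$ meet at most twice, and at most once if $\Theta\ge0$. There is a nonempty open set of parameters with $\Theta>0$ and exactly one transversal intersection. There is also a nonempty open set with exactly two, and the two primary fronts then have different speeds.
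\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence and local uniqueness.} Put $y=\bar y+\hat y$ and $c=c_*+\hat c$. Then (\ref{ode}) with $b(0)=\phi(0)$ is exactly (\ref{lin}) with $h=-R-\mathcal N(\hat y,\hat c)$, where
\[
\mathcal N=\big(0,\ \hat c\hat p+f_2,\ 0,\ \eps(c_*\hat q+\hat c\bar q+\hat c\hat q)+g_2\big).
\]
Here $f_2$ and $g_2$ are the terms of order two and higher in the expansions of the polynomials $f$ and $g$ about $(\bar b,\bar w)$. On the ball $\|\hat y\|+|\hat c|\le\delta\le1$ of $\Y\times\R$, the map $\mathcal N$ takes values in $\Y$, vanishes at the origin, and has Lipschitz constant at most $C(\delta+\eps)$.

Let $S$ be the solution operator of Lemma \ref{l:lin}. Fix $\delta$ with $KC\delta\le\frac14$, and take $\eps$ so small that $KC\eps\le\delta/2$ and $\eps\le\delta$. By (\ref{res}), $-S(R+\mathcal N)$ maps the ball into itself and contracts it by a factor $\frac12$. Its unique fixed point has norm at most $2KC\eps$. The corresponding $y$ is Lipschitz and solves (\ref{ode}) almost everywhere, so it is a classical solution. This proves the main assertion.

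\medskip
\emph{Counting, one critical point.} The reduced flow on $\M^+$ conserves $\frac12q^2+\Pi(w)$, where $\Pi(w)=\int_w^{w^s}N_+$, and this energy vanishes on $W^s$. If $\D<0$, then $N_+$ has the sign of $w-w^s$. So $W^s$ is the graph $q=-\operatorname{sign}(w-w^s)\sqrt{-2\Pi(w)}$, which has negative slope. The slope of $\I$ is positive, so there is at most one intersection, and it is transversal.

For an example take $w^0\in\U$, $\Theta>0$ and $\Omega=-\Theta\beta$, where $\beta=b_+(w^0)$. Then $N_+(w^0)=N_0(w^0)=0$, so $\beta>\frac12$ is a root of $Q$. Since $\Phi-a\Psi=\Psi\beta(1-\beta)$, the other root is $\Psi(1-\beta)/(\Psi+\Theta)<\frac12$. Hence $\D<0$, $w^s=w^0$, and $\I$ meets $W^s$ at the saddle. This intersection persists for nearby parameters.

\medskip
\emph{Counting, two critical points.} Every intersection gives a zero of the energy along $\I$, for which
\begin{equation}\label{Z}
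Z(w)=\tfrac12\Phi(w-w^0)^2+\Pi(w),\qquad \frac{dZ}{dw}=N_0-N_+=-wb_+(\Omega+\Theta b_+).
\end{equation}
An intersection at a simple zero is transversal. Since $\Omega+\Theta=\C<0$ and $b_+$ is strictly increasing, $Z$ has at most one critical point. So it has at most two zeros, and if it has two, both are simple. If $\Theta\ge0$, then $\Omega+\Theta b_+\le\C<0$ on $\U$, so there is at most one zero in $\U$, and it is simple.

For examples, prescribe $\frac12<b^c<b^s<1$ and $\Psi>0$, and set
\[
\Phi=a\Psi+b^cb^s,\qquad \Theta=1-\Psi,\qquad \Omega=\Psi-b^c-b^s .
\]
Then $Q(b)=(b-b^c)(b-b^s)$, with a center at $w^c$ and a saddle at $w^s$. As $\Psi$ varies, $w^0$ takes every value in $(0,1/a)$.

If $b^s$ is close to $b^c$, then $\Pi$ has a zero $\underline w\in(w_{\min},w^c)$. The zero level of the energy over $[\underline w,w^s]$ is then a homoclinic loop, which belongs to $W^s$. Choose $w^0=w^c$. Then $Z(\underline w)>0$, $Z(w^c)<0$ and $Z(w^s)>0$, which gives two intersections. The two speeds differ for small $\eps$ because $c_h$ is strictly monotone.

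Next take $\Psi=\Theta=\frac12$, $b^c=\frac34$ and $b^s=1-a$, and let $a\to0$. Then $w^0\to\frac23$, $w^c\to\frac{16}3$ and $w^s\to\infty$. On $(w^c,w^s)$ the function $-N_+$ is positive. It converges pointwise to $1-3/(4b_+)$, with $b_+$ taken at $a=0$, and this tends to $\frac14$ as $w\to\infty$. By Fatou's lemma $\Pi(w^c)\to-\infty$, so $Z(w^c)<0<Z(w^s)$ for small $a$. At the zero in between we have $q>0$, so this point lies on $W^s$. It is the only intersection because $\Theta>0$. In both examples the inequalities are strict, and so persist for nearby parameters.

\medskip
\emph{Orbits that jump once.} Let $\D<0$. It suffices to prove the claim along a subsequence of any given subsequence. We take limits as in Lemma \ref{l:lin}.

If $X_j\to-\infty$ or $X_j\to+\infty$, the translates of $w_j$ by $X_j$ converge to a bounded solution on $\R$ of $\ddot w=N_0(w)$ or $\ddot w=N_+(w)$, respectively. Such a solution is strictly convex where it lies above the saddle and strictly concave where it lies below, so it equals the saddle. Consequently the untranslated $(w_j,q_j)$ converge uniformly on $\R$, and their limit is a skeleton. Thus $\I$ and $W^s$ meet, at their only possible intersection $(w_*,q_*)$.

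On the fast scale, $(b_j,c_j)$ converges to a connection from $0$ to $b_+(w_*)$. So $c_j\to c_*$, and after bounded translations we have $b_j(0)=\phi(0)$ and $(b_j,p_j)\to(\phi,\phi')$ locally uniformly. At points with $|\xi_j|\to\infty$, the definition of jumping once gives $(b_j-\bar b,p_j-\bar p)(\xi_j)\to0$. Hence $\|y_j-\bar y\|\to0$, and local uniqueness applies.
\end{proof}

\subsection{Stationary spots, gaps and periodic patterns}\label{s:stat}

Now let $c=0$, so that $w_*=9/(2+9a)$ and (\ref{ode}) is reversible under $(\xi,p,q)\mapsto(-\xi,-p,-q)$. Let $J$ be a closed interval with ends $X_-<0<X_+$, at least one of them finite. A \emph{half skeleton} is a $C^1$ function $w_r$ on $J$ with $w_r(0)=w_*$ that follows the reduced flow on $\M^0$ for $X<0$ and on $\M^+$ for $X>0$. At an infinite end it must tend to a saddle, $w^0$ or $w^s$. At a finite end it must have a turning point: $q_r=0\ne\dot q_r$.

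Reflection in the finite ends produces a singular spot if $X_-=-\infty$, a singular gap if $X_+=\infty$, and a singular periodic pattern otherwise. The skeletons of \cite[Theorems 3.11, 3.13 and 3.15]{J} are of this form, because a slow orbit from $(w_*,q)$ to $(w_*,-q)$ is symmetric about its midpoint. Any number of additional circuits on $\M^+$ is allowed.

\begin{theorem}\label{t:stat}
For every half skeleton and all small $\eps$, system (\ref{ode}) with $c=0$ has a symmetric orbit that converges to the reflected skeleton as $\eps\to0$. This orbit is homoclinic to $P^0$ for a spot, homoclinic to $P^{+,s}$ for a gap, and periodic otherwise.
\end{theorem}

\begin{proof}
The length of the slow passage replaces the speed as the unknown constant. Call the side $(0,X_+)$ \emph{free} if $X_+$ is finite, and otherwise call $(X_-,0)$ free. Fix a smooth function $m(X)$ with compact support in the free side and $\int m=1$. On $J$ we solve
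\[
(b',p',\dot w,\dot q)=(1+\lambda m)\,(p,-f,q,-g),\qquad b(0)=\phi(0),\qquad p=q=0\text{ at finite ends}.
\]
For small $\lambda$, the change of variable $X\mapsto X+\lambda\int_0^Xm$ removes the factor $1+\lambda m$. Reflection then gives the required orbit.

Define $\bar y$ by (\ref{app}), with the integral for $\rho$ starting at $X_-$. At a finite end, $\bar p$ and $\bar q$ are $\OO(\eps)$. Subtracting $\OO(\eps)$ multiples of fixed cut-off functions of $X$ makes them vanish there and preserves (\ref{res}).

On the support of $m$, the vector $(p,-f,q,-g)$ at $\bar y$ equals $(0,0,q_r,\dot q_r)+\OO(\eps)$. We therefore modify (\ref{lin}) by deleting $\hat c\phi'$, adding $-\lambda mq_r$ and $-\lambda m\dot q_r$ to the left sides of the third and fourth equations, and requiring $\hat p=\hat q=0$ at finite ends. The remainder again has Lipschitz constant $\OO(\delta+\eps)$. So the contraction argument applies once Lemma \ref{l:lin} is proved for this problem, with $\lambda$ in place of $\hat c$.

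Step (i) still holds. Near a finite end the limit is defined on a half-line, with $u'=0$ at its end, and we extend it evenly. Next we take the limit of step (iii). Now $\gamma=0$, so Lemma \ref{l:fast} shows that $\hat w(0)\to0$ and that $(\hat b,\hat p)\to0$ on bounded $\xi$-intervals. In step (ii), limits at an infinite end vanish as before. The untranslated limit $(v,s,\lambda)$ of $(\hat w,\hat q,\lambda)$ is bounded and satisfies
\[
\dot v=s+\lambda mq_r,\qquad \dot s=Vv+\lambda m\dot q_r,\qquad v(0)=0,\qquad s=0\text{ at finite ends}.
\]
On the side that is not free, $v$ is a multiple of $e^{\sqrt\Phi X}$ for a spot, of $\cosh\sqrt\Phi(X-X_-)$ for a periodic pattern, and of $q_r$ for a gap. None of these functions vanishes at $0$; for a gap, this is because $q_r$ is a nonzero multiple of $\sinh\sqrt\Phi(X-X_-)$ on $X\le0$. Hence $(v,s)(0)=0$, and on the free side
\[
(v,s)=\lambda\,(q_r,\dot q_r)\int_0^Xm .
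\]
At the end of that side $s=0$ and $\dot q_r\ne0$. So $\lambda=0$ and $(v,s)\equiv0$. Together with (i), this gives the same contradiction as before.

Finally, the two conditions at a finite end leave two free constants on that side. The count that gives solvability is therefore unchanged.
\end{proof}

\section{Discussion}\label{s:disc}

Theorems \ref{t:front} and \ref{t:stat} give the four basic patterns of \cite{J}. The existence proofs use only three properties of the skeleton: $f_b<0$ along its slow parts, and the non-degeneracy of its fast and of its slow linearization. No correction to $\M^+$ or to the flow on it is computed, and no exponentially small quantity is tracked.

The admissible range of $\eps$ depends on the skeleton. Theorem \ref{t:stat} therefore yields any finite number of the oscillating patterns of \cite[Theorem 3.12 and Corollary 3.16]{J} for small $\eps$, but not infinitely many at one $\eps$. We have not reproved the remaining results of \cite{J}, in particular the fronts to periodic states and the countable families of fronts of Theorems 3.5 and 3.6 there. Those two theorems assume parameters with two primary fronts, so by (\ref{Z}) they apply only when $\Theta<0$. Whether comparable families exist for ecological parameter values remains to be investigated.

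\end{document}
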